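\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Existence and uniqueness for the heat equation}
\medskip
\centerline{\Large\bf with positive stable noise}
\bigskip

{\narrower{\narrower

\noindent\textit{Abstract.} The Dirichlet problem for $\partial_tu =
-(-\Delta)^{\alpha/2}u + u^\gamma\dot L$ is considered on an arbitrary
bounded domain in $\mathbb{R}^d$, where $\dot L$ is a positive stable
white noise of index $p<1$. For non-zero initial data we show that a
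solution exists if and only if $\gamma p<1+\alpha/d$, and that it is then
pathwise unique among all non-negative solutions. This answers the
uniqueness question left open by Mueller (1998). We also determine when
the solution can blow up and describe the solutions starting from zero.

\smallskip

\noindent\textit{Mathematics subject classifications (2020).}
Primary: 60H15; Secondary: 60G52, 35K58.

\smallskip

\noindent\textit{Keywords:} Stochastic heat equation, stable noise,
pathwise uniqueness, strong solution, blow-up.

\par}\par}

\section{Introduction}

One of the earliest results on heat equations with heavy-tailed
multiplicative noise is due to Mueller~\cite{M98}. He studied
non-negative solutions of
\begin{equation}\label{1.1}
\partial_tu = -(-\Delta)^{\alpha/2}u + u^\gamma\dot L
\ \mbox{ in } D, \qquad u=0 \ \mbox{ off } D, \qquad u(0,\cdot)=u_0,
\end{equation}
where $D\subset\mathbb{R}^d$ is a bounded domain, $0<\alpha\le2$,
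$\gamma>0$, and $\dot L$ is a positive stable space-time white noise of
index $p\in(0,1)$. For continuous initial data he constructed a solution
for a short time under the condition
\begin{equation}\label{1.2}
d\,[\gamma p-(1-p)]<(1-p)\alpha, \qquad\mbox{that is,}\qquad
\gamma p<(1-p)(1+\alpha/d).
\end{equation}
He showed that this solution is minimal, and left its uniqueness open.

Subsequent work has followed two lines. For globally Lipschitz
coefficients, solutions were constructed by Balan~\cite{B14} on bounded
domains and by Chong~\cite{C17} on $\mathbb{R}^d$. The linear equation was
analyzed by Berger, Chong and Lacoin~\cite{BCL23}, and
Jim\'enez~\cite{J26} recently proved uniqueness among all predictable
solutions on $\mathbb{R}^d$. Among power coefficients, these results
concern only $\gamma=1$. The second line deals with compensated noise of
index $p\in(1,2)$. For $\alpha=2$, Mytnik~\cite{My02} obtained weak
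solutions when $p$ and $\gamma p$ are both less than $1+2/d$. Uniqueness
for that equation is studied in \cite{My02,YZ17,Ma21,S26}. To our
knowledge, uniqueness for (\ref{1.1}) has remained open for $\gamma\ne1$.

We settle this question for all values of the parameters, and we replace
(\ref{1.2}) by a necessary and sufficient condition. The main conclusions
are as follows.

\begin{theorem}\label{th1.1}
Let $D$ be a bounded connected open set and let $u_0$ be a non-zero finite
measure on $D$. Then (\ref{1.1}) has a solution with positive lifetime if
and only if
\begin{equation}\label{1.3}
\gamma p<1+\alpha/d.
\end{equation}
In that case there is a strong solution, and any non-negative solution
coincides with it throughout its own lifetime. The strong solution is
almost surely global if and only if $\gamma\le1$.
\end{theorem}

The range of $\gamma$ allowed by (\ref{1.2}) shrinks to nothing as
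$p\to1$, whereas (\ref{1.3}) always contains some $\gamma>1$. No
regularity of $\partial D$ is assumed. The solutions being compared need
only be predictable and finite almost everywhere; a priori they may be
non-integrable near the boundary.

The coefficient is not Lipschitz on the range of the solution for any
$\gamma\ne1$. Indeed, the atoms of the noise are dense and each of them
creates a Dirac mass, so the solution is nowhere locally bounded. It also
comes arbitrarily close to zero. Our proofs use the time change
representation of stable integrals, which goes back to Rosi\'nski and
Woyczy\'nski~\cite{RW86} and Kallenberg~\cite{K92}. If two solutions
separate, the associated stable subordinator must stay above a multiple of
its natural scale at all small times, which is impossible. For $\gamma>1$
this argument needs a weighted a priori estimate. As in~\cite{J26}, a
first estimate comes from the finiteness of the solution at a single
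point. We then improve the weight infinitely many times, until it solves a
sublinear equation dual to (\ref{1.1}).

For $\gamma<1$ our result is a stochastic counterpart of the theorem of
Aguirre and Escobedo~\cite{AE86}. Proofs of uniqueness for sublinear
equations often start from a bound on the ratio of two solutions; see
Verbitsky~\cite{V22}. We have no such bound. We use instead the fact that,
by H\"older's inequality, $v^{1+\delta}u^{-\delta}$ is a subsolution
whenever $u$ and $v$ are positive solutions.

Section~\ref{sec:2} contains the definitions and the precise statements,
which together imply Theorem~\ref{th1.1}. Existence, and uniqueness for
$\gamma\ge1$, are proved in Section~\ref{sec:3}. The case $\gamma<1$ is
treated in Section~\ref{sec:4}. In Section~\ref{sec:5} we show that
uniqueness can fail without predictability. The letters $c$ and $C$ stand
for positive finite constants that may change from line to line. We write
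$|D|$ for the volume of $D$ and $|\mu|$ for the total mass of a measure
$\mu$, and we always put
\[
r=\gamma p \qquad\mbox{and}\qquad 0\cdot\infty=0.
\]

\section{Main existence and uniqueness results}\label{sec:2}

Let $D\subset\mathbb{R}^d$ be bounded, connected and open. Let $G_t(x,y)$
be the transition density of the process with generator
$-(-\Delta)^{\alpha/2}$ killed on leaving $D$. The corresponding semigroup
$P_t$ acts on functions and on measures. We use the following standard
facts; see \cite[Chapter~2]{CZ95} for $\alpha=2$ and
\cite[Section~2]{CS97} for $\alpha<2$.
\begin{itemize}
\item[(2.a)] The kernel $G$ is symmetric, continuous and strictly positive
on $(0,\infty)\times D\times D$, and satisfies the Chapman--Kolmogorov
equation. Moreover, $G_t\le Ct^{-d/\alpha}$ and $P_t1\le 1\wedge Ce^{-ct}$.

\item[(2.b)] For every compact $K\subset D$ there are $c,\ell_0>0$ such
that $G_t(x,y)\ge c\ell^{-d}$ whenever $y\in K$, $\ell\le\ell_0$,
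$|x-y|\le\ell$ and $\ell^\alpha/2\le t\le\ell^\alpha$.

\item[(2.c)] If $G'$ and $P'$ correspond to a relatively compact subdomain
$D'$ of $D$, then $G'\le G$. Moreover, $P'_t1\uparrow P_t1$ as
$D'\uparrow D$.
\end{itemize}
Here (2.b) follows from Hunt's formula for the killed density and the
scaling of the free density.

Let $(\Omega,\mathscr{G},\mathscr{G}_t,\P)$ be a filtered probability
space satisfying the usual hypotheses. Let $N$ be a
$(\mathscr{G}_t)$-Poisson random measure on $(0,\infty)\times D\times
(0,\infty)$ with intensity $ds\,dy\,\nu(dz)$, where
\[
\nu(dz)=c_p\,p\,z^{-1-p}dz,\qquad c_p=1/\Gamma(1-p).
\]
We denote its atoms by $(s_i,y_i,z_i)$. The noise is the random measure
$L=\sum_iz_i\delta_{(s_i,y_i)}$.

By a \textit{field} we mean a function $f:\Omega\times(0,\infty)\times
D\to[0,\infty]$ that is measurable for the product of the predictable
$\sigma$-algebra and the Borel $\sigma$-algebra of $D$. For fields,
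``a.e.'' refers to the measure $\P(d\omega)\,dt\,dx$. By the compensation
formula, a predictable null set almost surely contains none of the points
$(s_i,y_i)$. We use this repeatedly without comment.

Fix a finite measure $u_0$ on $D$. For fields $f$ and $v$ let
\begin{equation}\label{2.1}
I(f)(t,x)=\sum_{s_i<t}G_{t-s_i}(x,y_i)z_if(s_i,y_i),\qquad
\Phi(v)(t,x)=P_tu_0(x)+I(v^\gamma)(t,x).
\end{equation}
These are again fields. Indeed, by truncating $f$, discarding small $z_i$
and cutting off $G$ continuously near time zero, we exhibit $I(f)$ as an
increasing limit of continuous adapted fields. The Chapman--Kolmogorov
equation gives
\begin{equation}\label{2.2}
\int_DG_{t-s}(x,y)\Phi(v)(s,y)\,dy\le\Phi(v)(t,x),\qquad 0<s<t.
\end{equation}

A \textit{solution} of (\ref{1.1}) is a pair $(v,\tau)$, consisting of a
field and a stopping time, such that
\begin{equation}\label{2.3}
v=\Phi(v)<\infty\qquad\mbox{a.e.\ on }\{t<\tau\}.
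\end{equation}
It is \textit{global} if $\tau=\infty$, and \textit{strong} if it is also
a solution for the augmented natural filtration of $N$. Replacing $v$ by
$\Phi(v)$, we may assume that almost surely $v(t,x)=\Phi(v)(t,x)$ for all
$t\le\tau$ and $x\in D$. We choose this version unless stated otherwise.

Let $u^0=0$ and $u^{n+1}=\Phi(u^n)$. This sequence is non-decreasing. With
$\sup\emptyset=0$, put
\[
u=\lim_{n\to\infty}u^n,\qquad
\zeta=\sup\{t>0:\ u(t,x)<\infty\mbox{ for some }x\in D\}.
\]

\begin{lemma}\label{le2.1}
The pair $(u,\zeta)$ is a strong solution, possibly with $\zeta=0$. Any
solution $(v,\tau)$ satisfies $\tau\le\zeta$, and $v\ge u$ on
$\{t\le\tau\}$.
\end{lemma}

\proof Monotone convergence gives $u=\Phi(u)$. By (\ref{2.2}), if
$u(t,x)<\infty$, then $u(s,\cdot)$ is finite almost everywhere for each
$s<t$. Hence $\{\zeta<t\}$ is the union, over rational $s<t$, of the
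events that $u(s,\cdot)=\infty$ almost everywhere. So $\zeta$ is a
stopping time and (\ref{2.3}) holds. By induction, $u^n\le v$ on
$\{t\le\tau\}$ for all $n$, and the remaining assertions follow. \qed

Our first result describes the lifetime.

\begin{theorem}\label{th2.2}
Suppose that $u_0\neq0$.
\begin{itemize}
\item[{\rm(i)}] If $r\ge1+\alpha/d$, then $\zeta=0$ almost surely.
\item[{\rm(ii)}] If $\gamma\le1$, then $\zeta=\infty$ almost surely.
\item[{\rm(iii)}] If $\gamma>1$ and $r<1+\alpha/d$, then $\zeta>0$ almost
surely, $\P(\zeta=\infty)>0$, and $\P(\zeta\le t)>0$ for every $t>0$.
\end{itemize}
\end{theorem}

The next two results answer the question of uniqueness.

\begin{theorem}\label{th2.3}
Suppose that $\gamma\ge1$. Then any solution $(v,\tau)$ satisfies $v=u$
a.e.\ on $\{t<\tau\}$.
\end{theorem}

\begin{theorem}\label{th2.4}
Suppose that $\gamma<1$.
\begin{itemize}
\item[{\rm(i)}] If $u_0\ne0$, then any solution $(v,\tau)$ satisfies $v=u$
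a.e.\ on $\{t<\tau\}$.
\item[{\rm(ii)}] If $u_0=0$, then up to null sets there is exactly one
strictly positive global solution $\bar u=\bar u[N]$, and it is strong.
The global solutions are exactly the fields
\[
v(t,x)=1_{\{t>\sigma\}}\,\bar u[N^\sigma](t-\sigma,x),
\]
where $\sigma$ is a $[0,\infty]$-valued stopping time and $N^\sigma$ is
the noise after $\sigma$, shifted back to time zero.
\end{itemize}
\end{theorem}

\begin{remark}\label{re2.5}
The filtration $(\mathscr{G}_t)$ may be larger than that of the noise.
Thus, unless $\gamma<1$ and $u_0=0$, every solution on every stochastic
basis is the same function of its noise during its lifetime. In
particular, uniqueness in law holds for $(u,\zeta)$.
\end{remark}

\section{Proofs of Theorems~\ref{th2.2} and \ref{th2.3}}\label{sec:3}

For a field $f$ and $q\in(p,1]$ we write
\[
A_t(f)=\int_0^t\!\!\int_Df^p\,dy\,ds,\quad
X^{(q)}_t(f)=\sum_{s_i\le t}[z_if(s_i,y_i)]^q,\quad
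J_t(f)=\sup_{s_i\le t}z_if(s_i,y_i),
\]
and $X_t=X_t^{(1)}$. If $\Pi$ is a Poisson random measure on
$(0,\infty)^2$ with intensity $da\,\nu(dz)$, then
\[
S_q(a)=\int_{(0,a]\times(0,\infty)}z^q\,\Pi(da',dz)
\]
is a driftless stable subordinator of index $p/q$. The next lemma is a
form of the known time change theorem \cite{RW86,K92}. We include the
proof because our integrands are allowed to be infinite.

\begin{lemma}\label{le3.1}
Let $f$ be a field and let $0<T<\infty$.
\begin{itemize}
\item[{\rm(i)}] On an extension of the probability space there is a $\Pi$
as above with the following property. Almost surely, for all $t\le T$ with
$A_t(f)<\infty$, the non-zero numbers $z_if(s_i,y_i)$ with $s_i\le t$ are
the marks of $\Pi$ on $(0,A_t(f)]$. For such $t$ we therefore have
$X_t^{(q)}(f)=S_q(A_t(f))<\infty$.
\item[{\rm(ii)}] For $a,x>0$ we have $\P(A_T(f)\ge a,\ J_T(f)\le x)\le
\exp(-c_pax^{-p})$. In particular, $A_T(f)<\infty$ almost surely on
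$\{J_T(f)<\infty\}$.
\item[{\rm(iii)}] For $0<\beta<p$ we have $\E[X_T(f)^\beta]\le
C_\beta\,\E[A_T(f)]^{\beta/p}$.
\end{itemize}
\end{lemma}

\proof (i) The process $A=A(f)$ is left-continuous, so we may replace $f$
by $f1_{\{s\le T,\,A_s<\infty\}}$. Then $A$ is continuous with values in
$[0,\infty]$, and $f$ is finite a.e. Let $\Pi$ consist of the points
$(A_{s_i},z_if(s_i,y_i))$ with $f(s_i,y_i)>0$, together with the points of
an independent Poisson measure that fall in $(A_T,\infty)\times(0,\infty)$.

Let $g\ge0$ be continuous with compact support in
$[0,\infty)\times(0,\infty)$, and put $g(a,0)=0$. The image of $\nu$ under
$z\mapsto bz$ is $b^p\nu$. Hence
\[
\exp\Big\{-\sum_{s_i\le t}g\big(A_{s_i},z_if(s_i,y_i)\big)
+\int_0^{A_t}da\int_0^\infty(1-e^{-g(a,z)})\,\nu(dz)\Big\}
\]
is a bounded martingale. Taking its expectation at $T$ shows that $\Pi$
has the required Laplace functional. Finally, consider the set of $(s,y)$
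such that $f(s,y)>0$ and $A_s=A_{s'}$ for some $s'<s$. It is predictable
and null, so it contains no atom. Thus the points of $\Pi$ over $(0,A_t]$
are precisely those coming from $s_i\le t$.

(ii) If $f$ is bounded, the event implies that $\Pi$ has no point in
$(0,a]\times(x,\infty)$. In general, apply this to $f\wedge n$ and $a'<a$.
Then let $n\to\infty$ and $a'\uparrow a$.

(iii) By the compensation formula,
\[
\P(X_T(f)>x)\le x^{-1}\,\E\sum_{s_i\le T}[z_if(s_i,y_i)\wedge x]
=Cx^{-p}\,\E[A_T(f)].
\]
Integrating this tail bound gives the result. \qed

By scaling, the event $\{S_q(a)^{p/q}\le\varepsilon a\}$ has a positive
probability that does not depend on $a$. Along $a=1/n$, and also along
$a=n$, it therefore occurs infinitely often with positive probability. The
zero-one laws of Blumenthal and Kolmogorov give
\begin{equation}\label{3.1}
\liminf_{a\to0+}\frac{S_q(a)^{p/q}}{a}
=\liminf_{a\to\infty}\frac{S_q(a)^{p/q}}{a}=0\qquad\mbox{almost surely.}
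\end{equation}
This yields the criterion on which all our uniqueness proofs rest. The
constant in it need not be small or adapted.

\begin{lemma}\label{le3.2}
Let $f$ be a field and $q\in(p,1]$. Consider the event that
$A_T(f)<\infty$ and, for some finite random $K$,
\[
A_t(f)\le K\,[X^{(q)}_t(f)]^{p/q}\qquad\mbox{for all }t\le T.
\]
Almost surely on this event, $A_T(f)=0$.
\end{lemma}

\proof On this event $A_t(f)$ takes every value $a\in(0,A_T(f)]$. By
Lemma~\ref{le3.1}(i), $a\le KS_q(a)^{p/q}$ for all such $a$. If
$A_T(f)>0$, this contradicts (\ref{3.1}). \qed

We turn to existence. Suppose that $r<1+\alpha/d$, and let $\mu$ be a
finite measure on $D$. Then
\begin{equation}\label{3.2}
\int_0^t\!\!\int_D(P_s\mu)^r\,dx\,ds\le k(t)|\mu|^r,
\end{equation}
where $k$ is non-decreasing, $k(0+)=0$ and $k(\infty)<\infty$. To see
this, note that by (2.a) the inner integral is at most
$|D|^{1-r}(Ce^{-cs}|\mu|)^r$ if $r\le1$, and at most
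$Cs^{-d(r-1)/\alpha}e^{-cs}|\mu|^r$ if $r>1$.

\begin{proposition}\label{pr3.3}
Suppose that $r<1+\alpha/d$. Then $\zeta>0$ almost surely. If
$\gamma\le1$, then $\zeta=\infty$ almost surely. If $\gamma>1$, then
$\P(\zeta=\infty)>0$.
\end{proposition}

\proof If $\gamma>1$, let $q=r\wedge1$ and $\bar k=k$. If $\gamma\le1$,
let $q=1$ and $\bar k(t)=t|D|^{1-r}$. In both cases $q>p$, and any field
$v$ satisfies
\begin{equation}\label{3.3}
\int_0^t\!\!\int_D\Phi(v)^r\,dx\,ds\le
\bar k(t)\big[|u_0|^q+X_t^{(q)}(v^\gamma)\big]^{r/q}.
\end{equation}
For $\gamma>1$ this follows from (\ref{3.2}), because the $q$-th power of
the $L^r$ (quasi-)norm is subadditive. For $\gamma\le1$ it follows from
H\"older's inequality and the bound $\int_D\Phi(v)(s,x)dx\le
|u_0|+X_s(v^\gamma)$.

Let $V^n_t=A_t((u^n)^\gamma)$ and $V_t=A_t(u^\gamma)=\int_0^t\int_Du^r$.
By (\ref{3.3}), Lemma~\ref{le3.1}(i) and induction, each $V^n$ is finite,
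hence continuous. Since $u^n\le\Phi(u^n)$, we have
\[
V^n_t\le\bar k(T)\big[|u_0|^q+S_q(V^n_t)\big]^{r/q},\qquad t\le T.
\]
The subordinator here depends on $n$, but its law does not. If $V^n_T>R$,
then $V^n$ takes every value in $[0,R]$. Letting $n\to\infty$ we obtain
\begin{equation}\label{3.4}
\P(V_T>R)\le\P\Big(a\le\bar k(T)\big[|u_0|^q+S_q(a)\big]^{r/q}
\mbox{ for all }a\le R\Big).
\end{equation}
Note that $V_T<\infty$ implies $\zeta\ge T$.

For $R=1$ the right side of (\ref{3.4}) tends to zero as $T\to0$, so
$\zeta>0$. If $\gamma\le1$, then $r\le p$, and by (\ref{3.1}) the right
side tends to zero as $R\to\infty$. So $\zeta=\infty$. If $\gamma>1$, take
$R>k(\infty)|u_0|^r$. Since $S_q(R)$ is arbitrarily small with positive
probability, the right side is less than one uniformly in $T$. Hence
$\P(V_\infty\le R)>0$. \qed

We shall localize as follows. Let $\tau$ be a stopping time and let $Y$ be
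a field that is finite a.e.\ on $\{t<\tau\}$. Fix $T>0$. By Fubini's
theorem there are points $(t_0,x_0)$, with $t_0>T$ arbitrarily close to
$T$, such that $Y(t_0,x_0)<\infty$ almost surely on
\[
\Omega_0=\{\tau>t_0\}.
\]
We call $(t_0,x_0)$ a \textit{reference point} for $Y$, and we put
\[
\phi(s,y)=G_{t_0-s}(x_0,y),\qquad 0<s\le T,\ y\in D.
\]
This function is bounded, continuous and strictly positive. Countably many
of the sets $\Omega_0\times(0,T]\times D$ cover $\{t<\tau\}$, so it
suffices to work on one of them.

For a non-negative Borel function $\psi$ on $(0,T]\times D$ define
\[
H\psi(s,y)=\int_s^T\!\!\int_DG_{t-s}(x,y)^r\psi(t,x)^p\,dx\,dt.
\]
The following a priori estimate is the main step for $\gamma>1$.

\begin{lemma}\label{le3.4}
Suppose that $\gamma>1$. Let $(v,\tau)$ be a solution and fix a reference
point for $v$.
\begin{itemize}
\item[{\rm(i)}] If $r\ge1+\alpha/d$, then almost surely on $\Omega_0$ we
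have $v(s_i,y_i)=0$ for all $s_i<T$.
\item[{\rm(ii)}] If $r<1+\alpha/d$, there is a deterministic, bounded,
strictly positive $\psi$ with $H\psi\le\psi^r$ such that
\[
\int_0^T\!\!\int_Dv^r\psi^p\,dx\,dt<\infty\qquad
\mbox{almost surely on }\Omega_0.
\]
\end{itemize}
\end{lemma}

\proof Write $m_i=z_iv(s_i,y_i)^\gamma$. On $\Omega_0$ we have
\[
B:=\sum_{s_i\le T}m_i\phi(s_i,y_i)\le v(t_0,x_0)<\infty.
\]
By Lemma~\ref{le3.1}(ii), $A_T(v^\gamma\phi)<\infty$ almost surely on
$\Omega_0$. On this event we also have $v(t,x)\ge m_iG_{t-s_i}(x,y_i)$ for
$s_i<t\le T$. Hence, for any $\psi\ge0$,
\begin{equation}\label{3.5}
m_i^r\,H\psi(s_i,y_i)\le\int_0^T\!\!\int_Dv^r\psi^p\,dx\,dt
=A_T(v^\gamma\psi),\qquad s_i\le T.
\end{equation}

(i) By (2.b), the integral of $G_t(\cdot,y)^r$ over the ball of radius
$t^{1/\alpha}$ about $y$ is at least $ct^{-d(r-1)/\alpha}$ for small $t$.
This is not integrable at $t=0$, so $H\phi(s,y)=\infty$ for $s<T$. Now
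(\ref{3.5}) with $\psi=\phi$ forces $m_i=0$.

(ii) Let $\psi_0=\phi$ and $\psi_{n+1}=(\phi^r+H\psi_n)^{1/r}$. This
sequence is non-decreasing. By (\ref{3.2}),
\[
\|\psi_{n+1}\|_\infty^r\le\|\phi\|_\infty^r+k(T)\|\psi_n\|_\infty^p,
\]
so it is uniformly bounded because $p<r$. Its limit $\psi$ satisfies
$\psi\ge\phi$ and $\psi^r=\phi^r+H\psi$.

Put $a_n=A_T(v^\gamma\psi_n)$, so that $a_n\uparrow
a_\infty:=A_T(v^\gamma\psi)$. By (\ref{3.5}),
\[
J_T(v^\gamma\psi_{n+1})^r\le B^r+a_n\qquad\mbox{on }\Omega_0.
\]
Let $\Omega_R=\Omega_0\cap\{B^r\le R\}$. For $l\ge0$ and $j\ge1$,
Lemma~\ref{le3.1}(ii) gives
\[
\P\big(\Omega_R,\ a_l\le(j+1)R,\ a_{l+1}>jR\big)
\le\exp\Big\{-\frac{c_p\,jR}{((j+2)R)^{1/\gamma}}\Big\}
\le\exp\Big\{-\frac{c_p}{3}(jR)^{1-1/\gamma}\Big\}.
\]
Suppose that $a_0\le(n+1)R$ and $a_n>R$. Let $l$ be the largest index in
$\{0,\dots,n\}$ with $a_l\le(n-l+1)R$. Then $l<n$, and the two
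inequalities in the last event hold with $j=n-l$. Consequently,
\[
\P\big(\Omega_R,\ a_0\le(n+1)R,\ a_n>R\big)\le
\varepsilon(R):=\sum_{j\ge1}\exp\Big\{-\frac{c_p}{3}(jR)^{1-1/\gamma}\Big\}.
\]
Since $a_0<\infty$ on $\Omega_0$, letting $n\to\infty$ gives
$\P(\Omega_R,\ a_\infty>R)\le\varepsilon(R)$. As $R\to\infty$, we have
$\varepsilon(R)\to0$ and $\Omega_R$ increases to $\Omega_0$ up to a null
set. Therefore $\P(\Omega_0,\ a_\infty=\infty)=0$. \qed

For $\gamma\le1$ the weight $\phi$ is already sufficient.

\begin{proposition}\label{pr3.5}
Suppose that $\gamma\le1$. Let $\tau$ be a stopping time and let $Z,U$ be
fields such that $Z\le\Phi(Z)<\infty$ and $U\ge\Phi(U)$ a.e.\ on
$\{t<\tau\}$. If $\gamma<1$, assume in addition that $U\ge\varepsilon$ for
a constant $\varepsilon>0$. Then $Z\le U$ a.e.\ on $\{t<\tau\}$.
\end{proposition}

\proof Let $w=(Z-U)^+$ where $Z<\infty$, and $w=0$ elsewhere. Where
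$Z<\infty$ we have $Z^\gamma\le U^\gamma+bw$, with
$b=\varepsilon^{\gamma-1}$ if $\gamma<1$ and $b=1$ if $\gamma=1$. Hence
$Z\le U+bI(w)$, and so $w\le bI(w)$, a.e.\ on $\{t<\tau\}$.

Fix a reference point for $\Phi(Z)$. By the Chapman--Kolmogorov equation
and (\ref{2.2}), on $\Omega_0$ we have, for almost all $t\le T$,
\[
\int_Dw(t,y)\phi(t,y)\,dy\le\min\{bX_t(w\phi),\ \Phi(Z)(t_0,x_0)\}.
\]
H\"older's inequality now shows that $A_T(w\phi)<\infty$ and
\[
A_t(w\phi)\le T|D|^{1-p}b^pX_t(w\phi)^p,\qquad t\le T.
\]
By Lemma~\ref{le3.2}, $A_T(w\phi)=0$ almost surely on $\Omega_0$. \qed

\noindent\textit{Proof of Theorem~\ref{th2.2}.~} Since $u_0\ne0$, we have
$u\ge P_tu_0>0$. If $r\ge1+\alpha/d$, Lemma~\ref{le3.4}(i) therefore gives
$\P(\zeta>t_0)=0$ for arbitrarily small $t_0$. This proves (i). In view of
Proposition~\ref{pr3.3}, it remains to show that $\P(\zeta\le t)>0$ when
$\gamma>1$.

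Take a closed ball $K\subset D$ with center $x_*$ and radius $R$. Let $c$
and $\ell_0$ be as in (2.b) and put $\ell_n=2^{-n}\ell_0$. Decreasing
$\ell_0$ if necessary, we assume that $\sum_n\ell_n\le R/2$ and
$\sum_n\ell_n^\alpha\le t/4$. Choose $M>1$ with
$M^{(\gamma-1)p}\ge2^{d+\alpha+1}$. We call $z_iu(s_i,y_i)^\gamma$ the
mass of the $i$-th atom.

With positive probability there is an atom in $[t/4,t/2]\times
B(x_*,R/2)$ with $z_i[P_{s_i}u_0(y_i)]^\gamma\ge1$. Let $(\sigma_0,Y_0)$
be the position of the first one. Suppose that we have found an atom of
mass at least $M^n$ at $(\sigma_n,Y_n)$, where $\sigma_n$ is a stopping
time and $Y_n\in K$. Then $u\ge cM^n\ell_n^{-d}$ on the cylinder
\[
(\sigma_n+\ell_n^\alpha/2,\ \sigma_n+\ell_n^\alpha]\times B(Y_n,\ell_n).
\]
Let $(\sigma_{n+1},Y_{n+1})$ be the position of the first atom in this
cylinder with $z_i(cM^n\ell_n^{-d})^\gamma\ge M^{n+1}$. By the strong
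Markov property, the conditional probability that no such atom exists is
\[
\exp\big\{-c'\ell_n^{d+\alpha-dr}M^{nr-(n+1)p}\big\}\le\exp\{-c''2^n\},
\]
where $c',c''>0$ do not depend on $n$. So all the steps succeed with
positive probability. On that event there are atoms of arbitrarily large
mass in $[t/4,3t/4]\times K$. Hence $u(t,\cdot)\equiv\infty$ and
$\zeta\le t$. \qed

\noindent\textit{Proof of Theorem~\ref{th2.3}.~} If $\gamma=1$, apply
Proposition~\ref{pr3.5} with $Z=v$ and $U=u$, and use Lemma~\ref{le2.1}.
Suppose next that $r\ge1+\alpha/d$. If $u_0\ne0$, then $\tau\le\zeta=0$.
If $u_0=0$, then $v=0=u$ on $\{t<\tau\}$ by Lemma~\ref{le3.4}(i).

Now let $\gamma>1$ and $r<1+\alpha/d$. Fix a reference point for $v$ and
take $\psi$ from Lemma~\ref{le3.4}(ii). On the predictable set
$\{t\le\tau,\ u\le v<\infty\}$ put $w=v-u$ and $g=v^\gamma-u^\gamma$.
Elsewhere put $w=g=0$. Then $g\le v^\gamma$ and
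$g\le\gamma v^{\gamma-1}w$. Moreover, on $\Omega_0$ we have $w\le I(g)$
in $(0,T]\times D$.

Let $q=r\wedge1$ and
$\|f\|_t=(\int_0^t\int_Df^r\psi^p\,dx\,ds)^{1/r}$. Since $\|\cdot\|_t^q$
is subadditive and $H\psi\le\psi^r$, on $\Omega_0$ we have
\[
\|w\|_t^q\le\sum_{s_i\le t}[z_ig(s_i,y_i)]^q\,[H\psi(s_i,y_i)]^{q/r}
\le X_t^{(q)}(g\psi),\qquad t\le T.
\]
H\"older's inequality with exponents $\gamma/(\gamma-1)$ and $\gamma$
gives
\[
A_t(g\psi)\le\gamma^p\|v\|_T^{(\gamma-1)p}\|w\|_t^p
\le\gamma^p\|v\|_T^{(\gamma-1)p}\,[X_t^{(q)}(g\psi)]^{p/q}.
\]
By Lemma~\ref{le3.4}(ii), $A_T(g\psi)\le\|v\|_T^r<\infty$ almost surely on
$\Omega_0$. Lemma~\ref{le3.2} thus applies and gives $g=0$ a.e.\ on
$\Omega_0\times(0,T]\times D$. \qed

\section{Equations with sublinear coefficients}\label{sec:4}

Throughout this section $\gamma<1$ and $T>0$ is fixed. For
$0<\varepsilon\le1$, let $U_\varepsilon$ be the increasing limit of the
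iterates of $v\mapsto\varepsilon+\Phi(v)$ started from zero. Then
$U_\varepsilon=\varepsilon+\Phi(U_\varepsilon)$, and $U_\varepsilon$ is
non-decreasing in $\varepsilon$. Put
\[
\bar u=\lim_{\varepsilon\downarrow0}U_\varepsilon,\qquad
W=I(U_1^\gamma),\qquad F(t,x)=1+P_tu_0(x).
\]
We measure the distance to the parabolic boundary by
\[
\chi(t,x)=\int_0^tP_s1(x)\,ds\in(0,t].
\]
The next two lemmas bound solutions above and below by powers of $\chi$.
The two powers differ, but this will not matter.

\begin{lemma}\label{le4.1}
For $0<\beta<p$ there is a constant $C$ such that, on $(0,T]\times D$,
\[
\E[U_1^r]\le CF^r\qquad\mbox{and}\qquad
\E[W^\beta]\le C\big[F^r\chi^{(1-\gamma)p}\big]^{\beta/p}.
\]
\end{lemma}

\proof We have $P_{t-s}F(s,\cdot)\le F(t,\cdot)$. Two applications of
H\"older's inequality give
\begin{align*}
\int_DG_{t-s}(x,y)^pF(s,y)^r\,dy
&\le|D|^{1-p}\big[P_{t-s}(F(s,\cdot)^\gamma)(x)\big]^p\\
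&\le|D|^{1-p}F(t,x)^r\,[P_{t-s}1(x)]^{(1-\gamma)p}.
\end{align*}
Integrating in $s$ and using Jensen's inequality, we get
\begin{equation}\label{4.1}
\int_0^t\!\!\int_DG_{t-s}(x,y)^pF(s,y)^r\,dy\,ds\le
CF(t,x)^r\chi(t,x)^{(1-\gamma)p}.
\end{equation}
Let $U^n$ be the iterates that define $U_1$, so that
$U^{n+1}=F+I((U^n)^\gamma)$. Let $M_n$ be the supremum of
$\E[(U^n)^r]/F^r$ over $(0,T]\times D$. Use Lemma~\ref{le3.1}(iii) with
exponent $r<p$, together with (\ref{4.1}) and the bounds $F\ge1$ and
$\chi\le T$. This gives $M_{n+1}\le1+CM_n^\gamma$. So $(M_n)$ is bounded,
which proves the first estimate. The second follows from the first, again
by Lemma~\ref{le3.1}(iii) and (\ref{4.1}). \qed

In particular, $W$ is finite a.e. By dominated convergence,
$\bar u=\Phi(\bar u)$ wherever $W<\infty$. Thus $\bar u$ is a global
strong solution. Proposition~\ref{pr3.5}, applied with $U=U_\varepsilon$,
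shows that it is maximal in the following sense. For any field $Z$ and any
stopping time $\tau$,
\begin{equation}\label{4.2}
Z\le\Phi(Z)<\infty\ \mbox{ a.e.\ on }\{t<\tau\}
\quad\Longrightarrow\quad Z\le\bar u\ \mbox{ a.e.\ on }\{t<\tau\}.
\end{equation}

\begin{lemma}\label{le4.2}
There are constants $\rho,\kappa,C>0$, depending only on
$d,\alpha,p,\gamma$ and $T$, with the following property. If $v$ is a
field such that almost surely $v\ge\Phi(v)>0$ everywhere, then
\begin{equation}\label{4.3}
\P\big(v(t,x)^p<\lambda\chi(t,x)^\rho\big)\le C\lambda^\kappa,
\qquad\lambda>0,\ (t,x)\in(0,T]\times D.
\end{equation}
\end{lemma}

\proof \textit{Step~1)} Let $a=d(1-p)/\alpha$ and
$\rho=\max\{1/\gamma,\ (1+a)/(1-\gamma)\}$. Fix $s\in(0,T)$ and a
relatively compact subdomain $D'$ of $D$. On $(s,T]\times D'$ define
\[
\chi'(t,x)=\int_0^{t-s}P'_l1(x)\,dl,\qquad h=(\chi')^\rho.
\]
By (2.a) and (2.c), $G_l^p\ge cl^aG'_l$. For $0<l<t-s$ the semigroup
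property gives $P'_l[\chi'(t-l,\cdot)](x)\ge\chi'(t,x)-l$. Since
$\rho\gamma\ge1$, Jensen's inequality yields
\begin{align}
\int_s^t\!\!\int_{D'}G_{t-l}(x,y)^ph(l,y)^\gamma\,dy\,dl
&\ge c\int_0^{\chi'(t,x)}l^a[\chi'(t,x)-l]^{\rho\gamma}\,dl\nonumber\\
&=c'\chi'(t,x)^{\rho\gamma+a+1}\ \ge\ c_0h(t,x).\label{4.4}
\end{align}
The last step uses $\rho\gamma+a+1\le\rho$ and $\chi'\le T$. The constant
$c_0$ does not depend on $s$ or $D'$.

\textit{Step~2)} Let $\xi$ be the infimum over $[s,T]\times D'$ of
$P_{t-s/2}[\Phi(v)(s/2,\cdot)\wedge1](x)$. Then $\xi>0$ by (2.a), and
$v\ge\xi$ on $[s,T]\times D'$ by (\ref{2.2}). For $\varepsilon>0$ put
\[
\Lambda(\lambda)=\sup_{(t,x)\in(s,T]\times D'}
\P\big(\xi\ge\varepsilon,\ v(t,x)^p\le\lambda h(t,x)\big).
\]
This function vanishes for $\lambda<\varepsilon^pT^{-\rho}$.

Fix $(t,x)$ and $\mu>0$. Let $Q$ be the probability measure on
$(s,t)\times D'$ with density proportional to
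$G_{t-l}(x,y)^ph(l,y)^\gamma$. By Fubini's theorem and Markov's
inequality,
\[
\P\big(\xi\ge\varepsilon,\ Q\{v^p\le\mu h\}>1/2\big)\le2\Lambda(\mu).
\]
Let $f(l,y)=G_{t-l}(x,y)v(l,y)^\gamma$ on $(s,t)\times D'$, and $f=0$
elsewhere. If $Q\{v^p\le\mu h\}\le1/2$, then (\ref{4.4}) gives
$A_T(f)\ge c_0\mu^\gamma h(t,x)/2$. On the other hand,
$J_T(f)\le v(t,x)$. By Lemma~\ref{le3.1}(ii) and the inequality
$e^{-y}\le1/y$, we conclude that
\[
\Lambda(\lambda)\le2\Lambda(\mu)+C\lambda\mu^{-\gamma}.
\]

\textit{Step~3)} Take $\mu=\lambda^\theta$, where
$\theta=(1+\gamma)/(2\gamma)>1$, and put
$\kappa=1-\theta\gamma=(1-\gamma)/2$. Then
$\Lambda(\lambda)\le2\Lambda(\lambda^\theta)+C\lambda^\kappa$. For
$\lambda\le1/2$ the iteration of this inequality terminates, because
$\Lambda$ vanishes near zero. Hence
\[
\Lambda(\lambda)\le C\sum_{n\ge0}2^n\lambda^{\kappa\theta^n}
\le C\lambda^\kappa\sum_{n\ge0}2^{n-\kappa(\theta^n-1)}
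\le C'\lambda^\kappa.
\]
After enlarging $C'$, the same bound holds for $\lambda>1/2$. The constant
does not depend on $\varepsilon$, $s$ or $D'$. Let $\varepsilon\downarrow0$,
and then let $s\downarrow0$ and $D'\uparrow D$. By (2.c) we have
$h\uparrow\chi^\rho$, and (\ref{4.3}) follows. \qed

\begin{proposition}\label{pr4.3}
If $v$ is a global solution with $v>0$ a.e., then $v=\bar u$ a.e.
\end{proposition}

\proof Since $v$ is positive at the atoms, almost surely $v=\Phi(v)>0$
everywhere. By (\ref{4.2}), $v\le\bar u$ a.e. Choose $b>1$ with
$b^2\gamma<1$, and let $b'=b/(b-1)$. Then choose $\delta>0$ so small that
\[
1+\delta\le b,\qquad b'\delta r<p\kappa,\qquad\rho\delta\le(1-\gamma)p.
\]
Put $Z=\bar u^{1+\delta}v^{-\delta}$ where $0<v\le\bar u<\infty$, and
$Z=0$ on the remaining null set. Thus
$\bar u=Z^{1/(1+\delta)}v^{\delta/(1+\delta)}$ a.e. Apply H\"older's
inequality to the sum defining $\Phi(\bar u)$, counting $P_tu_0$ as one of
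its terms. This gives
\[
\bar u=\Phi(\bar u)\le\Phi(Z)^{1/(1+\delta)}\Phi(v)^{\delta/(1+\delta)}
=\Phi(Z)^{1/(1+\delta)}v^{\delta/(1+\delta)}\qquad\mbox{a.e.}
\]
In other words, $Z\le\Phi(Z)$ a.e.

We next check that $\Phi(Z)$ is finite a.e. We have $v\ge P_tu_0$ and
$\bar u\le P_tu_0+W$. Distinguishing whether or not $W\le P_tu_0$, we find
\[
Z\le2^\delta\bar u+2^{1+\delta}W^{1+\delta}v^{-\delta}.
\]
By (\ref{4.3}), $\E[v^{-\eta}]\le C\chi^{-\rho\eta/p}$ for
$0<\eta<p\kappa$. Also $b(1+\delta)r<p$, so Lemma~\ref{le4.1} applies. On
$(0,T]\times D$ we obtain
\begin{align*}
\E\big[W^{(1+\delta)r}v^{-\delta r}\big]
&\le\E\big[W^{b(1+\delta)r}\big]^{1/b}\,\E\big[v^{-b'\delta r}\big]^{1/b'}\\
&\le C\big[F^r\chi^{(1-\gamma)p}\big]^{(1+\delta)\gamma}
\chi^{-\rho\delta\gamma}\ \le\ CF.
\end{align*}
In the last step, the power of $F$ is less than one and the total power of
$\chi$ is non-negative. Moreover, $\E[\bar u^r]\le CF$. Since $F$ is
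integrable on $(0,T]\times D$, it follows that $A_T(Z^\gamma)<\infty$
almost surely. By Lemma~\ref{le3.1}(i), $X_T(Z^\gamma)<\infty$, and so
$\Phi(Z)(t,\cdot)$ is integrable for $t\le T$.

The choice of $\delta$ does not depend on $T$. Hence $\Phi(Z)<\infty$
a.e., and (\ref{4.2}) gives $Z\le\bar u$ a.e. This says that
$\bar u\le v$ a.e. \qed

\noindent\textit{Proof of Theorem~\ref{th2.4}.~} (i) The minimal solution
$u$ is global by Proposition~\ref{pr3.3}, and $u\ge P_tu_0>0$. So
$u=\bar u$ a.e.\ by Proposition~\ref{pr4.3}. By Lemma~\ref{le2.1} and
(\ref{4.2}), any solution $(v,\tau)$ lies between $u$ and $\bar u$ a.e.\
on $\{t<\tau\}$.

(ii) Lemma~\ref{le4.2} applies to each $U_\varepsilon$, with constants
that do not depend on $\varepsilon$. So (\ref{4.3}) holds for $\bar u$ as
well, and $\bar u>0$ a.e. By Proposition~\ref{pr4.3}, it is the only
strictly positive global solution.

Let $v$ be any global solution and put
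$\sigma=\inf\{t:X_t(v^\gamma)>0\}$. The equation $v=I(v^\gamma)$ shows
that $v(t,\cdot)=0$ for $t\le\sigma$, and that $v(t,\cdot)>0$ for
$t>\sigma$. In particular, an atom at time $\sigma$ contributes nothing.
Conditionally on $\{\sigma<\infty\}$, the measure $N^\sigma$ is a
$(\mathscr{G}_{\sigma+t})$-Poisson random measure with the same intensity
as $N$, and $v(\sigma+\cdot,\cdot)$ is a strictly positive global solution
driven by it. Hence this solution equals $\bar u[N^\sigma]$. Conversely,
for each stopping time $\sigma$, the field in the statement satisfies
(\ref{2.3}) with $\tau=\infty$. \qed

\section{Anticipating solutions}\label{sec:5}

The equation $v=\Phi(v)$ makes sense for each fixed realization of the
noise. We show that, read in this way, it can have several solutions. So
predictability cannot be omitted from Theorem~\ref{th2.3}.

\begin{proposition}\label{pr5.1}
Let $\gamma=1$ and $T>0$. For almost every realization of $N$ there is a
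non-negative function $w$ on $(0,T]\times D$ such that $w=I(w)$ and
$0<\int_0^T\int_Dw<\infty$. Thus $u+w$ also satisfies $v=\Phi(v)$ on
$(0,T]\times D$.
\end{proposition}

\proof Consider only the atoms with $s_i<T$. Let
$K_{ij}=z_iG_{s_i-s_j}(y_i,y_j)$ if $s_j<s_i$, and $K_{ij}=0$ otherwise.
Put $h^j_i=\sum_{n\ge0}(K^n)_{ij}$ and $\|h^j\|=\sum_ih^j_i$. For $i\ne j$,
the number $h^j_i$ is the mass of the $i$-th atom in the minimal solution
started from $\delta_{y_j}$ at time $s_j$.

The bound (\ref{3.4}) depends on the initial measure only through its
total mass. By this bound, Lemma~\ref{le3.1}(i) and the strong Markov
property, the variables $\|h^j\|$ form a tight family as $j$ ranges over
atoms selected at stopping times. In particular, almost surely all the
$\|h^j\|$ are finite.

Fix $(s,y)\in(0,T)\times D$. For small $\ell$, select the first atom $j$ in
$[s-\ell^\alpha,s-\ell^\alpha/2]\times B(y,\ell)$ whose size exceeds a
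given positive threshold. We take the threshold so small that such an atom
exists with probability at least $1-\ell$. By (2.b),
$G_{s-s_j}(y,y_j)\ge c\ell^{-d}$. Letting $\ell\to0$ and using tightness,
we find that almost surely
\[
\inf_{j:\,s_j<s}\ \|h^j\|\big/G_{s-s_j}(y,y_j)=0.
\]
Let $h^{j,i}$ denote $h^j$ computed with the $i$-th atom removed, with
$i$-th coordinate zero. By the Mecke formula \cite[Theorem~4.1]{LP18},
almost surely
\begin{equation}\label{5.1}
\inf_{j:\,s_j<s_i}\ \|h^{j,i}\|\big/K_{ij}=0\qquad\mbox{for every }i.
\end{equation}
Each $h^j_l$ is a sum over chains of atoms with increasing times.
Separating the chains that visit $i$ from those that do not, we get
\[
h^j=h^j_i\,h^i+h^{j,i}\quad\mbox{and}\quad h^j_i\ge K_{ij},
\qquad s_j<s_i.
\]

Start from any atom $j_0$ and put $b_0=1$. Given $j_n$ and $b_n$, use
(\ref{5.1}) to choose $j_{n+1}$ with $s_{j_{n+1}}<s_{j_n}$ and
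$b_n\|h^{j_{n+1},j_n}\|\le2^{-n}K_{j_nj_{n+1}}$. Put
$b_{n+1}=b_n/h^{j_{n+1}}_{j_n}$. Then
\[
b_{n+1}h^{j_{n+1}}=b_nh^{j_n}+b_{n+1}h^{j_{n+1},j_n},
\]
and the last term has norm at most $2^{-n}$. So $b_nh^{j_n}$ increases to
a non-zero summable sequence $m$. We have
$h^j_i=1_{\{i=j\}}+\sum_lK_{il}h^j_l$, and the $j_n$ are distinct.
Monotone convergence therefore gives $m_i=\sum_lK_{il}m_l$ for every $i$.
The function
\[
w(t,x)=\sum_{s_l<t}G_{t-s_l}(x,y_l)\,m_l
\]
satisfies $z_iw(s_i,y_i)=m_i$, and so it has the required properties. \qed

\begin{thebibliography}{99}

\bibitem{AE86} Aguirre, J. and Escobedo, M. (1986/87). A Cauchy problem
for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions.
\textit{Ann. Fac. Sci. Toulouse Math.} \textbf{8}, 175--203.

\bibitem{B14} Balan, R.M. (2014). SPDEs with $\alpha$-stable L\'evy noise:
a random field approach. \textit{Int. J. Stoch. Anal.}, Article 793275.

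\bibitem{BCL23} Berger, Q., Chong, C. and Lacoin, H. (2023). The
stochastic heat equation with multiplicative L\'evy noise: existence,
moments, and intermittency. \textit{Comm. Math. Phys.} \textbf{402},
2215--2299.

\bibitem{CS97} Chen, Z.-Q. and Song, R. (1997). Intrinsic
ultracontractivity and conditional gauge for symmetric stable processes.
\textit{J. Funct. Anal.} \textbf{150}, 204--239.

\bibitem{C17} Chong, C. (2017). Stochastic PDEs with heavy-tailed noise.
\textit{Stochastic Process. Appl.} \textbf{127}, 2262--2280.

\bibitem{CZ95} Chung, K.L. and Zhao, Z. (1995). \textit{From Brownian
Motion to Schr\"odinger's Equation}. Springer, Berlin.

\bibitem{J26} Jim\'enez, J.J. (2026). Uniqueness for the multiplicative
stochastic heat equation with L\'evy white noise on $\mathbb{R}^d$.
arXiv:2612.33498.

\bibitem{K92} Kallenberg, O. (1992). Some time change representations of
stable integrals, via predictable transformations of local martingales.
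\textit{Stochastic Process. Appl.} \textbf{40}, 199--223.

\bibitem{LP18} Last, G. and Penrose, M. (2018). \textit{Lectures on the
Poisson Process}. Cambridge University Press.

\bibitem{Ma21} Maitra, S. (2021). Weak uniqueness for the stochastic heat
equation driven by a multiplicative stable noise. arXiv:2111.07293.

\bibitem{M98} Mueller, C. (1998). The heat equation with L\'evy noise.
\textit{Stochastic Process. Appl.} \textbf{74}, 67--82.

\bibitem{My02} Mytnik, L. (2002). Stochastic partial differential equation
driven by stable noise. \textit{Probab. Theory Related Fields}
\textbf{123}, 157--201.

\bibitem{RW86} Rosi\'nski, J. and Woyczy\'nski, W.A. (1986). On It\^o
stochastic integration with respect to $p$-stable motion: inner clock,
integrability of sample paths, double and multiple integrals.
\textit{Ann. Probab.} \textbf{14}, 271--286.

\bibitem{V22} Verbitsky, I.E. (2022). Global pointwise estimates of
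positive solutions to sublinear equations. arXiv:2203.02531.

\bibitem{YZ17} Yang, X. and Zhou, X. (2017). Pathwise uniqueness for an
SPDE with H\"older continuous coefficient driven by $\alpha$-stable noise.
\textit{Electron. J. Probab.} \textbf{22}, Paper No.~4.

\bibitem{S26} A sharp threshold for pathwise uniqueness in the stochastic
heat equation with stable branching. Preprint (2026), arXiv:2612.29204.

\end{thebibliography}

\end{document}
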